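\documentclass[english,prd,notitlepage,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{All-order loop corrections to pion and kaon neutrinoproduction near $x=\pm\xi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we sum to all orders in $\alpha_s$ the logarithms which dominate the non-singlet quark coefficient function of deeply virtual pion and kaon production near the points $x=\pm\xi$. We show that in this limit the coefficient function is a convolution of the hard coefficient of a single quark-gluon operator with the jet function known from $B\to\pi$ transitions. From this we obtain the next-to-leading logarithmic result with full color dependence, and closed expressions for the three highest powers of the logarithm at every order. They agree with the one-loop function and with the published endpoint limits of the two-loop function, and are predictions from three loops on. The results also apply to electroproduction and to the pion form factor.
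\end{abstract}

\maketitle

\section{Introduction}

Hard exclusive production of mesons is one of the main sources of information on the flavor dependence of generalized parton distributions (GPDs)~\cite{CFS,Diehl}. Its neutrino-induced version ($\nu$DVMP) is attractive because the $V-A$ current gives pions and kaons access to the large unpolarized GPDs~\cite{KSS}. The use of these channels, however, requires control over loop corrections. Siddikov and Schmidt~\cite{SS} applied the next-to-leading order coefficient function~\cite{MNP,BM,ISK,DK} to $\nu$DVMP and found that it may double the cross-section. Gluon GPDs were included later~\cite{PSW,SS19}. At present the quark coefficient function is known to two loops. It was evaluated for the pion form factor in~\cite{CCFJ,JSW}, and the two-loop corrections to pion electroproduction~\cite{CFJ26} and to the exclusive Drell-Yan process~\cite{JPS26} have recently been obtained. These corrections are again sizable.

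The expansion is not uniform in the parton momentum fraction. In terms of $v=(\xi\mp x)/2\xi$, the one-loop correction grows as $\ln^2v$ at the pole $v=0$ of the leading order amplitude. It was noted in~\cite{SS} that this casts doubt on the collinear approximation, and a transverse momentum cutoff or a low renormalization scale were mentioned as remedies. At two loops the growth is $\ln^4v$, and the authors of~\cite{CCFJ} asked whether such terms can be summed to all orders. For Compton scattering the analogous problem was solved by Schoenleber~\cite{Sch}, whose strategy of factorizing the coefficient function itself we follow. For the pion form factor, the double logarithm was studied with a different refactorization in~\cite{FMW}; related work in the $k_T$ approach may be found in~\cite{Li}. To our knowledge, the subleading logarithms of the meson production kernel have not been summed.

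In this paper we carry out this summation at next-to-leading logarithmic (NLL) accuracy. The main difference from Compton scattering is that the usual Sudakov vertex does not couple to a longitudinal boson. Its place is taken by a quark-gluon operator, whose evolution mixes different momentum fractions. This operator is familiar from the structure function $F_L$~\cite{ASS}, from nucleon form factors~\cite{KV} and from $B$ decays~\cite{BF,HBLN,BY}, and we take its anomalous dimension from the literature. The new results are the factorization formula~(\ref{eq:fact}), the resummed coefficient function~(\ref{eq:NLL}), (\ref{eq:NLLv}), and their consequences (\ref{eq:towers}) and (\ref{eq:asym}).

In Section~\ref{sec:ampl} we define the coefficient function and derive its factorization. In Section~\ref{sec:evol} we solve the evolution equations. In Section~\ref{sec:res} we compare with fixed order calculations and discuss the predictions. The necessary integrals are collected in the Appendix.

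\section{Amplitude of the $\nu$DVMP process}
\label{sec:ampl}

At leading twist the cross-section is determined by the amplitude for a longitudinal $W$ or $Z$ boson. The non-singlet quark part of this amplitude is a linear combination, with the flavor factors tabulated in~\cite{SS}, of the integrals
\begin{equation}
\mathcal{F}=\int_{-1}^{1}\frac{dx}{2\xi}\,F(x,\xi,t;\mu)\int_0^1dz\,\phi(z;\mu)\,T(v,z;\mu),\qquad v=\frac{\xi-x}{2\xi},
\label{eq:F}
\end{equation}
and of their crossed counterparts ($x\to-x$, $z\to\bar z\equiv1-z$). Here $F$ is any of the GPDs $H,E,\tilde H,\tilde E$, and $\phi$ is the meson distribution amplitude (DA), normalized to one. The function $T$ sums the diagrams in which two quark lines connect the target with the meson and the boson is attached to one of them. The fractions $v$ and $z$ refer to the other line, the spectator. For massless quarks $T$ is the same for vector and axial currents, and it coincides with the kernel of the pion form factor~\cite{BM,DK}. We work at $0<v<1$; the region $x>\xi$ is reached by the continuation $v\to v-i0$.

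In charged current channels which change the baryon, such as $\nu n\to\mu^-\pi^0p$ and $\nu p\to\mu^-K^+\Sigma^+$, there are no other coefficient functions. In other channels one has to add gluon and pure singlet terms~\cite{PSW,SS19}, and for neutral currents also diagrams with the boson attached to a closed quark loop. We do not consider those contributions.

We use the $\overline{\rm MS}$ scheme with equal renormalization and factorization scales, and the notations
\begin{equation}
a=\frac{\alpha_s}{4\pi},\qquad L=\ln v,\qquad \kappa=2C_F-C_A=-\frac1{N_c},\qquad\lambda(z)=\frac{\ln\bar z}{z},\qquad \av{g}=2\int_0^1dz\,\bar z\,g(z).
\end{equation}
The coupling obeys $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3-\dots$, with $\beta_0=11-2n_f/3$ and $\beta_1=102-38n_f/3$. For the asymptotic DA $\phi_{as}=6z\bar z$ we have $\int dz\,\phi_{as}\,g/z=3\av{g}$. At $\mu=Q$ we write
\begin{equation}
T(v,z;Q)=\frac{a}{vz}\Big[1+\sum_{n\ge1}a^nR_n(v,z)\Big].
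\end{equation}
For $v\to0$ the known one-loop result~\cite{MNP,BM,DK} reduces to\footnote{Our normalization is that of~\cite{DK}. In the expression printed in the arXiv version of~\cite{SS} the term proportional to $C_F$ is smaller by a factor of two, and we do not use that expression.}
\begin{align}
R_1&=C_FL^2+b(z)L+r(z),\qquad b(z)=C_F(5+2\ln z)-\beta_0+\kappa\lambda,\label{eq:R1}\\
r(z)&=C_F\Big[\ln^2z+6\ln z-\frac{\ln z}{\bar z}-\frac{28}3\Big]+\beta_0\Big[\frac53-\ln z\Big]
+\kappa\Big[\Big(2-\frac1z\Big)\big(\Li(\bar z)-\Li(z)\big)+\frac{\zeta_2}{z}+\lambda-\frac{10}3\Big].\nonumber
\end{align}

We are going to show that for $v\to0$ at fixed $z$, and to all orders in $a$,
\begin{equation}
T(v,z;\mu)=\frac1{vz}\int_0^1d\tau\;C\Big(\tau,\frac{Q^2}{\mu^2}\Big)\,J\Big(\tau,z,\frac{vQ^2}{\mu^2}\Big)+\mathcal{O}(v^0),
\label{eq:fact}
\end{equation}
where the remainder may contain powers of $L$, and
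\begin{equation}
C=1+\mathcal{O}(a),\qquad J=a\,\delta(\tau-z)+\mathcal{O}(a^2).\label{eq:tree}
\end{equation}
The derivation uses the standard tools of perturbative factorization: the expansion by regions~\cite{BS}, and the Ward identities which collect longitudinally polarized gluons into Wilson lines. We take their validity for granted.

\emph{Regions.} Let us label the quark lines by different flavors and consider the on-shell process
\begin{equation}
W^*_L+d(\bar vP)+\bar s(vP)\to u(\bar zP')+\bar s(zP'),\qquad P^2=P'^2=0,\quad 2P\cdot P'=Q^2,
\end{equation}
in which both pairs are color singlets of zero helicity. In dimensional regularization its amplitude is proportional to the bare function $T$ times the spinor normalization $\sqrt{v\bar vz\bar z}$. The pole in~(\ref{eq:fact}) therefore corresponds to an amplitude of order $v^{-1/2}$. All nonzero invariants are spacelike.

We write a loop momentum as $k=\alpha P+\beta P'+k_\perp$, with $k_\perp^2\sim\alpha\beta Q^2$. By boost invariance, an expanded integral is scaleless unless the sizes of both $\alpha$ and $\beta$ are set by external momenta. These provide $\alpha\sim1$ or $\alpha\sim v$, and $\beta\sim1$. Only two regions remain: the hard one, $(\alpha,\beta)\sim(1,1)$, and the jet region, $(\alpha,\beta)\sim(v,1)$, of virtuality $vQ^2$.

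\emph{Power counting.} The jet subgraph is attached to the hard vertex by gauge invariant collinear fields. Each quark field $\chi$, transverse gluon field $\mathcal{A}_\perp$ and derivative $\partial_\perp$ carries one unit of collinear twist (dimension minus boost weight). Dimensional analysis and boost invariance imply that a subgraph of virtuality $\rho Q^2$ scales as
\begin{equation}
\rho^{(t-m)/2},\label{eq:count}
\end{equation}
where $t$ is the twist of the fields which attach it to harder subgraphs, and $m$ is the number of its external partons. Lines leading to softer subgraphs are counted in $m$ with their twist. The jet subgraph has $m=3$, so it scales as $v^{(t-3)/2}$. If instead the slow antiquark enters the hard vertex directly, the amplitude is of order $v^{1/2}$. Thus only $t=1$ and $t=2$ are relevant.

For $t=1$ the hard vertex turns the incoming $d$ quark into a $u$ quark of the same helicity which moves in the opposite direction. This changes the angular momentum $J_z$ along the collision axis by one unit. A longitudinal boson has $J_z=0$, so the coefficient of this vertex vanishes to all orders.

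For $t=2$, the derivative of a single field does not contribute, because the total transverse momentum in each direction is zero. The flavor quantum numbers then leave one operator,
\begin{equation}
O(\tau)=\big[\bar\chi_u\,\gamma_\perp\!\cdot\mathcal{A}_\perp\big](\tau)\,(1-\gamma_5)\,\chi_d ,\label{eq:O}
\end{equation}
in which the gluon carries the fraction $\tau$ of the momentum $P'$ and $\mathcal{A}_\perp$ includes the coupling. Its color structure is unique, and conservation of $J_z$ makes the gluon helicity opposite to that of the quark. The matching coefficient of $O(\tau)$ is $C$, and its matrix element defines $J$. This gives~(\ref{eq:fact}) for the bare functions. Since the projected integrands are rational in $v$, the remainder is suppressed by a whole power of $v$.

The jet subgraph sees the $d$ quark only as a Wilson line, exactly as it sees the heavy quark in $B\to\pi$ transitions. Hence $J/(vz)$ is, up to normalization, the jet function $J_\parallel$ of~\cite{HBLN,BH,BY}, with the invariant $2E\omega$ replaced by $vQ^2$. At tree level the gluon turns the slow antiquark into a fast one, so that $J_\parallel\propto\delta(\tau-z)/(vz)$. Comparison with $T=a/(vz)$ shows that the tree-level $C$ is independent of $\tau$, as stated in~(\ref{eq:tree}).

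\emph{Convergence.} A divergence of the integral over $\tau$ would generate logarithms not contained in $C$ and $J$. We exclude it by a counting similar to that of~\cite{BF}. For $\tau\to0$ two more subgraphs may appear, with $(\alpha,\beta)\sim(1,\tau)$ and $(v,\tau)$. Let $t_1$ and $t_2$ be the twists of the lines which join the hard vertex to the subgraphs $(v,1)$ and $(1,\tau)$. Let $t_3$ and $t_4$ be the twists of the lines which join these two subgraphs, respectively, to $(v,\tau)$. According to~(\ref{eq:count}), the contribution per unit of $\ln\tau$ is
\begin{equation}
v^{(t_1-t_3-2)/2}\;\tau^{(t_2-t_4-1)/2}\;(v\tau)^{(t_3+t_4-1)/2}=v^{(t_1+t_4-3)/2}\;\tau^{(t_2+t_3-2)/2}.
\end{equation}
The $u$, $d$ and $s$ lines ensure that $t_1,t_2,t_3\ge1$, and the slow gluon of $O(\tau)$ ensures that $t_4\ge1$. A divergence at order $v^{-1/2}$ would need all four twists to be equal to one. But $t_1=t_2=1$ is the vertex forbidden above by conservation of $J_z$. For $\bar\tau\to0$ the same counting holds with the $u$ quark as the slow parton. Then both the $u$ and the $d$ lines contribute to $t_2$, so $t_2\ge2$. The integral therefore converges at both ends.

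Finally, there is no pole at $v=1$. In that limit the $d$ quark is slow, all three flavors connect the jet to the hard vertex, and $t\ge3$.

\section{Evolution kernels and resummation}
\label{sec:evol}

The scale independence of~(\ref{eq:F}) means that $\mathcal{T}=vz\,T$ obeys the ERBL equation~\cite{ERBL} in each of its arguments, $d\mathcal{T}/d\ln\mu^2=a(\cE_v+\cE_z)\mathcal{T}+\dots$. In our normalization the one-loop kernel is
\begin{align}
\cE g(z)&=2C_F\Big[\cN g(z)-\frac32g(z)-\int_0^zd\sigma\,g(\sigma)+\int_z^1d\sigma\Big(\frac1\sigma+\frac z{\bar z}\Big)g(\sigma)\Big],\label{eq:E}\\
\cN g(z)&=\int_0^1d\sigma\,\frac{g(z)-g(\sigma)}{|z-\sigma|}.\nonumber
\end{align}
It satisfies $\av{\cE g}=0$. To find its action at small $v$, we take $g=v^\eta$ with $|\eta|<1$ and substitute $\sigma=vy$. Up to relative corrections which vanish as a power of $v$,
\begin{equation}
\frac{\cE_v\,v^\eta}{2C_F\,v^\eta}=\int_0^1dy\,\frac{1-y^\eta}{1-y}+\int_1^{1/v}dy\,\frac{1-y^{\eta-1}}{y-1}-\frac32=-L+h(\eta)-\frac32,
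\end{equation}
where $h(\eta)=\psi(1+\eta)+\psi(1-\eta)+2\gamma_E$. At higher orders the kernel remains linear in $L$, and the coefficient of $L$ is the cusp anomalous dimension~\cite{Kor,Sch},
\begin{equation}
\Gamma_c=2C_F\,a\,(1+k\,a+\dots),\qquad k=\Big(\frac{67}9-\frac{\pi^2}3\Big)C_A-\frac{10}9n_f.
\end{equation}
The leading power part of $\mathcal{T}$ thus satisfies the closed equation
\begin{equation}
\frac{d\mathcal{T}}{d\ln\mu^2}=\Big[-\Gamma_cL+aC_F\big(2h(\partial_L)-3\big)+a\,\cE_z+\mathcal{O}(a^2)\Big]\mathcal{T}.\label{eq:RGT}
\end{equation}

The renormalization of the operator~(\ref{eq:O}) is known at one loop~\cite{BGSW,VMS} (see~\cite{HBLN,BY} for its heavy quark version). It gives
\begin{equation}
\frac{dC}{d\ln\mu^2}=\Big[\Gamma_c\ln\frac{Q^2}{\mu^2}-3C_Fa+a\,\cK+\mathcal{O}(a^2)\Big]C,\label{eq:RGC}
\end{equation}
\begin{align}
\cK g(\tau)={}&C_A\Big[g(\tau)\ln\tau+\cN g(\tau)+\int_0^\tau d\sigma\,\frac{1-(1+\tau)\sigma}{\tau}\,g(\sigma)+\int_\tau^1d\sigma\Big(\frac1\sigma+\frac{\tau\sigma}{\bar\tau}\Big)g(\sigma)\Big]\nonumber\\
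&+\kappa\Big[g(\tau)\ln\bar\tau+\int_0^1d\sigma\,\frac{\tau\sigma}{\bar\tau}\,g(\sigma)-\int_{\bar\tau}^1d\sigma\,\frac{(\sigma-\bar\tau)^2}{\tau\bar\tau\sigma}\,g(\sigma)\Big].\label{eq:K}
\end{align}
The two logarithms in~(\ref{eq:K}) come from the cusps which the gluon and the $u$ quark form with the incoming quark. The rest is the kernel for a quark and a gluon of opposite helicities~\cite{BFLK}.\footnote{Its eigenfunctions are $\tau p_n(\tau)$, where the polynomials $p_n$ are orthogonal with the weight $\tau^2\bar\tau$. The eigenvalues are $C_A[\psi(n+1)+\psi(n+4)+2\gamma_E]+2\kappa(-1)^n/[(n+1)(n+2)(n+3)]$.} On a constant function the kernels give
\begin{equation}
\cE1=-C_F(3+2\ln z),\qquad \cK1=2C_F+\kappa\lambda\equiv V.\label{eq:on1}
\end{equation}

In the anomalous dimension of $J$, the cusp terms of~(\ref{eq:RGT}) and~(\ref{eq:RGC}) combine into $-\Gamma_c\ln(vQ^2/\mu^2)$. The counterterms of $J$, like the bare function, therefore depend on $v$ and $Q$ only through $vQ^2$. This establishes~(\ref{eq:fact}) for the renormalized functions. In particular, $C$ has no large logarithms at $\mu=Q$, and $J$ has none at a scale $\mu_j^2\sim|v|Q^2$.

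We now define
\begin{equation}
s=\int_{\mu_j^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,a,\qquad
\eta=-\int_{\mu_j^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\Gamma_c,\qquad
S=\int_{\mu_j^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\Gamma_c\ln\frac{Q^2}{\mu^2}.
\end{equation}
We integrate~(\ref{eq:RGC}) from $Q$ down to $\mu_j$ and use the boundary values~(\ref{eq:tree}), which yields
\begin{equation}
\mathcal{T}(v,z;\mu_j)=a(\mu_j)\,e^{-S+3C_Fs}\,u_s(z),\qquad u_s=e^{-s\cK}1.
\end{equation}
To return to $\mu=Q$, we look for a solution of~(\ref{eq:RGT}) of the form $v^{\eta(\mu)}g(z,\mu)$ with $\eta(\mu_j)=0$, as in~\cite{LN}. The terms proportional to $L$ give $d\eta/d\ln\mu^2=-\Gamma_c$. The term with $h$ then integrates to the factor
\begin{equation}
G(\eta)=\exp\Big[-\int_0^\eta d\eta'\,h(\eta')\Big]=e^{-2\gamma_E\eta}\,\frac{\Gamma(1-\eta)}{\Gamma(1+\eta)}=1+\frac23\zeta_3\eta^3+\dots,
\end{equation}
and the two remaining terms give $e^{-3C_Fs}e^{s\cE}$. The result is
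\begin{equation}
T(v,z;Q)=a(\mu_j)\,e^{-S}\,G(\eta)\,\frac{(v-i0)^{\eta-1}}{z}\,\big[e^{s\cE}e^{-s\cK}1\big](z)\,\big[1+\mathcal{O}(a)\big].\label{eq:NLL}
\end{equation}
In the amplitude, the operator $e^{s\cE}$ just replaces $\phi(z;Q)$ by $\phi(z;\mu_j)$.

We have omitted the one-loop corrections to the boundary values, the two-loop non-cusp kernels, and the three-loop terms of $\Gamma_c$ and of the $\beta$ function. Each of them is of relative order $a$ at fixed $aL$. Hence~(\ref{eq:NLL}) fixes all the terms $a^nL^{n+1}$ and $a^nL^n$ in $\ln(\mathcal{T}/a)$.

To display these terms we set $\mu_j^2=vQ^2$, and from now on write $a=a(Q)$ and $Y=1+\beta_0aL$. The exponent becomes $-S+\eta L=\int d\ln\mu^2\,\Gamma_c\ln(\mu^2/vQ^2)$. We take $X=1+\beta_0a\ln(\mu^2/Q^2)$ as the integration variable and insert $a(\mu)=a/X-(\beta_1/\beta_0)a^2\ln X/X^2$. For $Y>0$ this gives, at the same accuracy,
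\begin{align}
T(v,z;Q)&=\frac{a}{vz}\,\frac{e^{\Phi}}{Y}\,G(-2C_Fs)\,\big[e^{s\cE}e^{-s\cK}1\big](z),\qquad s=-\frac{\ln Y}{\beta_0},\label{eq:NLLv}\\
\Phi&=\frac{2C_F}{\beta_0^2}\Big[\frac{1-Y+Y\ln Y}{a}+k\,(Y-1-\ln Y)+\frac{\beta_1}{\beta_0}\Big(1-Y+\ln Y+\frac12\ln^2Y\Big)\Big].\nonumber
\end{align}

\section{Results and discussion}
\label{sec:res}

We start with the expansion of~(\ref{eq:NLLv}) in the coupling. From~(\ref{eq:on1}) we find $(\cE-\cK)1=-(b+\beta_0)$, where $b(z)$ is precisely the function in~(\ref{eq:R1}). The one-loop logarithms are thus reproduced for all $z$. At the next order,
\begin{equation}
e^{s\cE}e^{-s\cK}1=\exp\Big[-s\,(b+\beta_0)+\frac{s^2}2\Delta+\mathcal{O}(s^3)\Big],\qquad
\Delta=(\cE^2-2\cE\cK+\cK^2)1-(b+\beta_0)^2.\label{eq:Ddef}
\end{equation}
The integrals in the Appendix give
\begin{align}
\Delta(z)={}&4C_F^2\Big[\Li(\bar z)-\zeta_2+\frac{z\ln z}{\bar z}\Big]
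+C_F\kappa\Big[\lambda\ln\bar z-4\,\frac{\Li(z)-z^2\zeta_2}{z\bar z}-2(1+\lambda)\ln z+2-2\bar z\lambda\Big]\nonumber\\
&+\kappa^2\Big[\frac32\lambda\ln\bar z-\Big(2+\lambda+\frac1{\bar z}\Big)\ln z+2\,\frac{\Li(\bar z)-\zeta_2}{z}-(3-2z)\lambda-\lambda^2\Big].\label{eq:Delta}
\end{align}
The correction of relative order $a$ to~(\ref{eq:NLLv}) equals $a\,r(z)$ at $aL=0$. Including it, we get
\begin{equation}
\ln\frac{\mathcal{T}}a=a\,(C_FL^2+bL+r)+a^2\Big[-\frac{C_F\beta_0}3L^3+\Big(C_Fk+\frac{\Delta-\beta_0b}2\Big)L^2\Big]+a^3\,\frac{C_F\beta_0^2}6L^4+\dots,
\end{equation}
where the dots stand for terms $a^nL^m$ with $m\le2n-3$. After exponentiation, with $w=aL^2$,
\begin{align}
T&=\frac{a\,e^{C_Fw}}{vz}\Big\{1+aL\Big[b-\frac{C_F\beta_0}3w\Big]+a\Big[r+d\,w+\frac{C_F\beta_0(\beta_0-2b)}6w^2+\frac{C_F^2\beta_0^2}{18}w^3\Big]+\dots\Big\},\label{eq:towers}\\
d(z)&=C_Fk+\tfrac12\big(b^2-\beta_0b+\Delta\big).\nonumber
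\end{align}
This formula gives the coefficients of $L^{2n}$, $L^{2n-1}$ and $L^{2n-2}$ in $R_n$ for every $n$ and every $z$. In particular,
\begin{align}
R_2&=\frac{C_F^2}2L^4+C_F\Big(b-\frac{\beta_0}3\Big)L^3+(d+C_Fr)L^2+\mathcal{O}(L),\label{eq:R2}\\
R_3&=\frac{C_F^3}6L^6+C_F^2\Big(\frac b2-\frac{\beta_0}3\Big)L^5+C_F\Big(d+\frac{C_Fr}2+\frac{\beta_0(\beta_0-2b)}6\Big)L^4+\mathcal{O}(L^3).\label{eq:R3}
\end{align}

No information from the two-loop calculation of $T$ was used to obtain~(\ref{eq:R2}), so that calculation provides a test. We set $N_c=n_f=3$, for which $\beta_0=9$ and $k=19-\pi^2$. For $z\to0$ we have
\[
b=-2+\tfrac83\ln z,\qquad r=\tfrac43\ln^2z-2\ln z+\tfrac{10}3-\tfrac{\pi^2}9,\qquad\Delta=0,
\]
and~(\ref{eq:R2}) becomes
\begin{equation}
R_2=\frac89\Big[\ln^4(vz)-\frac{15}2\ln^3(vz)+\Big(\frac{367}8-\frac{5\pi^2}3\Big)\ln^2(vz)\Big]+\mathcal{O}(L).\label{eq:c0}
\end{equation}
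For $z\to1$, with $\ell=\ln\bar z$, we have
\[
b=-\tfrac13(7+\ell),\qquad r=5-\tfrac13\ell,\qquad \Delta=\tfrac19\big(-\tfrac72\ell^2+15\ell-87-34\zeta_2\big),
\]
and therefore
\begin{equation}
R_2=\frac89\Big[L^4-\Big(8+\frac\ell2\Big)L^3+\Big(\frac{2181-89\pi^2}{48}+3\ell-\frac5{32}\ell^2\Big)L^2\Big]+\mathcal{O}(L).\label{eq:c1}
\end{equation}
Both expressions coincide term by term with Eqs.~(A2a) and (A2b) of~\cite{CCFJ}, after the factor 16 which converts $(\alpha_s/\pi)^2$ to $a^2$ is taken into account. The second limit involves all three color structures of~(\ref{eq:Delta}), so it tests the nonlocal part of $\cK$ and the ordering of the two exponentials.

The identification of $J$ with the jet function of $B$ decays may be tested separately. The one-loop hard coefficient is~\cite{VMS}
\begin{equation}
C\big|_{\mu=Q}=1+a\,c(\tau),\qquad c=C_F(\zeta_2-3)-C_A\frac{\ln\tau}{\bar\tau}-\frac\kappa2\,\lambda\,(\ln\bar\tau-4).
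\end{equation}
Equations~(\ref{eq:R1}) and~(\ref{eq:fact}) then require the relative one-loop correction to $\int d\tau J$ to be $a\,(C_FL_j^2+bL_j+r-c)$, where $L_j=\ln(vQ^2/\mu^2)$. For the asymptotic DA we need the averages
\[
\av b=2C_F-\beta_0+2\kappa(1-\zeta_2),\qquad \av r=\tfrac{19}6\beta_0-\tfrac{77}6C_F+\kappa\big(6\zeta_3-4\zeta_2-\tfrac13\big),
\]
and $\av c=\frac83\zeta_2+\frac23\zeta_3$ for $N_c=3$. With $n_f=4$ the correction is $a$ times
\begin{equation}
\frac43L_j^2-\Big(\frac{19}3-\frac{\pi^2}9\Big)L_j+\frac{169}{18}-\frac{2\pi^2}9-\frac83\zeta_3,
\end{equation}
which is the result found for $B\to\pi$ in~\cite{BH,BY}, including the constant term.

The terms with $n\ge3$ in~(\ref{eq:towers}) are predictions, and may be added to the exact two-loop function without double counting. For the asymptotic DA, the identity $\av{\cE g}=0$ gives $\av d=C_Fk+\beta_0^2-\frac32\beta_0\av V+\frac12\av{V^2}$. The moments of $V$ follow from~(\ref{eq:mom}) below, and for $n_f=3$ we find
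\begin{align}
\av{R_1}&=1.33L^2-5.90L+11.29,\nonumber\\
\av{R_2}&=0.89L^4-11.87L^3+71.2L^2+\dots,\\
\av{R_3}&=0.40L^6-10.58L^5+126.5L^4+\dots.\nonumber
\end{align}
All these terms are positive for $0<v<1$.

We turn now to the full NLL sum, in which the only ingredient not in closed form is $u_s=e^{-s\cK}1$. It can be controlled without solving an integral equation. Subtracting $g(\tau)\,\cK1$ from~(\ref{eq:K}), we obtain
\begin{equation}
\cK g(\tau)=\Big(N_c+\frac{U(\tau)}{N_c}\Big)g(\tau)+\frac1{\bar\tau}\int_0^1d\sigma\Big[N_cW_0(\tau,\sigma)+\frac{W_1(\tau,\sigma)}{N_c}\Big]\big[g(\tau)-g(\sigma)\big],
\end{equation}
where $U=-1-\lambda=\sum_{n\ge1}\tau^n/(n+1)$ and
\begin{equation}
W_0=\frac{\tau_<(1-\tau_>)}{\tau_>}\Big[\frac1{\tau_>-\tau_<}+1+\tau_>\Big],\qquad
W_1=\begin{cases}\tau\sigma,&\tau+\sigma<1,\\[2pt] \dfrac{\bar\tau\bar\sigma}{\tau\sigma}(\tau\sigma+\tau+\sigma-1),&\tau+\sigma>1.\end{cases}
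\end{equation}
Here $\tau_>$ and $\tau_<$ are the larger and the smaller of $\tau$ and $\sigma$. At large $N_c$ the constant is an eigenfunction, and $u_s=e^{-N_cs}$.\footnote{A similar isolated state exists for the twist-three DA of the $B$ meson~\cite{BMO}.} At finite $N_c$ we use the fact that $U$, $W_0$ and $W_1$ are nonnegative and $W_{0,1}$ are symmetric. For the operator $\cK'=\cK-N_c$ this gives
\begin{equation}
\av{g\,\cK'g}=\frac{\av{Ug^2}}{N_c}+\int d\tau\,d\sigma\Big[N_cW_0+\frac{W_1}{N_c}\Big]\big[g(\tau)-g(\sigma)\big]^2\ge0.
\end{equation}
This form defines a nonnegative self-adjoint operator for the scalar product $\av{fg}$. By the spectral theorem, $\av{e^{-s\cK'}1}=\int d\nu(\omega)\,e^{-s\omega}$ with a probability measure $\nu$ on $\omega\ge0$. Since $\cK'1=U/N_c$, the first two moments of $\nu$ are
\begin{equation}
m_1=\frac{\av U}{N_c}=\frac{2\zeta_2-3}{N_c},\qquad m_2=\frac{\av{U^2}}{N_c^2}=\frac{5-4\zeta_3}{N_c^2}.\label{eq:mom}
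\end{equation}
We expand $e^{-s\omega}$ to first order around $\omega=m_1$. For $s\ge0$ the remainder lies between zero and $s^2(\omega-m_1)^2/2$, so $\av{u_s}=e^{-s(N_c+m_1)}(1+\theta)$ with\footnote{The variance is $m_2-m_1^2=-4(1-3\zeta_2+\zeta_3+\zeta_2^2)/N_c^2$. The same combination of zeta values occurs in the three-loop large-$x$ expansion of $F_L$~\cite{MV}.}
\begin{equation}
0\le\theta\le\frac{s^2}2\,(m_2-m_1^2)\,e^{sm_1}.
\end{equation}
For the asymptotic DA the NLL coefficient function is therefore
\begin{equation}
\int_0^1dz\,\phi_{as}(z)\,T(v,z;Q)=\frac{3a}{v}\;e^{\Phi}\;G\Big(\frac{2C_F}{\beta_0}\ln Y\Big)\;Y^{(N_c+m_1)/\beta_0-1}\,(1+\theta).\label{eq:asym}
\end{equation}
For $N_c=n_f=3$ and $s\le0.1$, which allows the coupling to grow by a factor of 2.4 between the two scales, we have $\theta<10^{-4}$.

For a general DA, the inequality $|e^{-s\omega}-1|\le s\omega$ and the Cauchy-Schwarz inequality give
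\begin{equation}
\Big|\int_0^1\frac{dz}z\,\phi(z)\big[e^{N_cs}u_s(z)-1\big]\Big|\le3s\sqrt{m_2\,\av{(\phi/\phi_{as})^2}}.
\end{equation}
As $\sqrt{m_2}\approx0.15$, the replacement $u_s\to e^{-N_cs}$ is accurate to about $1.5\%$ at $s=0.1$ for a DA close to the asymptotic one.

Let us finally return to the question raised in~\cite{SS}. Equation~(\ref{eq:NLL}) confirms that the coupling should be taken at a scale of order $|v|Q^2$. The double logarithms are a separate effect: at fixed $\mu_j$ they turn the pole into the power $(v-i0)^{\eta-1}$, with $\eta\simeq-(2C_F/\beta_0)\ln[\alpha_s(\mu_j)/\alpha_s(Q)]$. Its convolution with a GPD exists whenever the GPD is H\"older continuous at $x=\xi$ with an exponent larger than $|\eta|$. No transverse momentum cutoff is needed, and the coupling is never evaluated below $\mu_j$.

The appropriate $\mu_j$ is set by the range of $v$ over which the GPD varies. In the imaginary part of~(\ref{eq:F}), the region $x>\xi$ corresponds to $|v|<\delta=(1-x_B)/x_B$, so the logarithms are parametrically large for $x_B\to1$. As an illustration we take $F=F_0(1-|v|/\delta)^p$ in this region, at $\mu=Q$. We use ${\rm Im}\,(v-i0)^{\eta-1}=\sin(\pi\eta)|v|^{\eta-1}$ for $v<0$ and continue the integral analytically in $\eta$. Up to corrections of order $a$ and $\delta$,
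\begin{equation}
{\rm Im}\,\mathcal{F}=\pi F_0\,a(\mu_j)\,e^{-S}\,\frac{\delta^\eta\,e^{-2\gamma_E\eta}\,\Gamma(p+1)}{\Gamma(1+\eta)\,\Gamma(p+1+\eta)}\int_0^1\frac{dz}z\,\phi(z;\mu_j)\,u_s(z).
\end{equation}
Expansion in $\eta$ shows that the effective value of $|v|$ is $\delta\,e^{-\psi(p+1)-\gamma_E}$, which is $0.16\,\delta$ for $p=3$. For $x_B=0.5$ and $Q^2=4$~GeV$^2$ this means $\mu_j^2\approx0.6$~GeV$^2$. In such kinematics, typical of current neutrino beams, the jet scale lies at the edge of the perturbative domain. A quantitative use of the resummed expression requires a larger value of $\delta Q^2$.

\section{Conclusions}

In this paper we showed that near $x=\pm\xi$ the non-singlet quark coefficient function of $\nu$DVMP factorizes into a hard coefficient and the jet function of $B\to\pi$ transitions. We used this to sum its logarithms at NLL accuracy, which answers the question posed in~\cite{CCFJ} for a single endpoint at fixed $z$. The three highest powers of the logarithm are given in closed form at every order by~(\ref{eq:towers}). They agree with the one-loop function and with both published endpoint limits at two loops, and extend the known results to three and more loops. Since the same function $T$ enters electroproduction and the pion and kaon form factors, the results carry over to those processes.

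Our analysis is restricted to the leading power in $v$ and in $1/Q$, and we have not evaluated cross-sections with realistic GPD models. The gluon coefficient function, which is important for $\pi^\pm$ production by charged currents, involves other operators and remains to be resummed. The next logarithmic order in the quark channel requires the two-loop correction to the kernel $\cK$.

\appendix
\section{Evaluation of $\Delta(z)$}

The substitution $\sigma=zy$ gives $\cN\ln z=\zeta_2-\Li(\bar z)-\frac12\ln^2z$, and $\cN\ln\bar z$ follows from $z\leftrightarrow\bar z$. From the identity $z[\lambda(z)-\lambda(\sigma)]=\ln\bar z-\ln\bar\sigma+(\sigma-z)\lambda(\sigma)$ we then get
\begin{equation}
\cN\lambda=\frac{\Li(z)}z-\frac12\lambda\ln\bar z.
\end{equation}
We also need
\begin{gather}
\int_0^zd\sigma\,\lambda=-\Li(z),\qquad\int_z^1\frac{d\sigma}\sigma\,\lambda=\bar z\lambda(z)+\ln z,\\
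\int_{\bar z}^1d\sigma\,\frac{(\sigma-\bar z)^2}{\sigma}\,\lambda=z(1+\bar z)\ln z-z-2\bar z\big[\Li(\bar z)-\zeta_2\big]+\bar z^2\ln\bar z.
\end{gather}
Substitution into~(\ref{eq:E}) and~(\ref{eq:K}) yields
\begin{align}
\cE\ln z&=2C_F\Big[\zeta_2-\Li(\bar z)-\ln^2z-\Big(\frac z{\bar z}+\frac32\Big)\ln z\Big],\\
\cE\lambda&=2C_F\Big[\frac{\Li(z)-z^2\zeta_2}{z\bar z}-\frac12\lambda\ln\bar z+\ln z-\Big(\frac12+z\Big)\lambda\Big],\\
\cK\lambda&=C_A\Big[(1+\lambda)\ln z-\frac12\lambda\ln\bar z+1+(2-z)\lambda\Big]\nonumber\\
&\quad+\kappa\Big[\lambda\ln\bar z+1-\Big(1+\frac1{\bar z}\Big)\ln z+2\,\frac{\Li(\bar z)-\zeta_2}z-\bar z\lambda\Big].
\end{align}
These expressions satisfy $\av{\cE\ln z}=\av{\cE\lambda}=0$ and $\av{\cK\lambda}=\av{V\lambda}$, as they must. According to~(\ref{eq:on1}),
\begin{equation}
(\cE^2-2\cE\cK+\cK^2)1=-7C_F\,\cE1-2C_F\,\cE\ln z-2\kappa\,\cE\lambda+2C_FV+\kappa\,\cK\lambda.
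\end{equation}
Inserting this into~(\ref{eq:Ddef}) and eliminating $C_A=2C_F-\kappa$, we arrive at~(\ref{eq:Delta}).

\end{document}
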